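# Deadlock-Sensitive Noninterference in Cyclic Process Networks, by Erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information flow control (IFC) type systems keep programs from revealing secrets to an observer. When processes are connected in cycles, even a deadlock can reveal a secret. Van den Heuvel, Derakhshan, and Balzer introduced an IFC session type system for such networks, whose main theorem states that well-typed processes satisfy deadlock-sensitive noninterference (DSNI). This paper gives a short, self-contained proof of that theorem. After secret communication is erased, two runs of a process differ only in a subprocess that can never output on a free name. This invariant replaces the earlier proof's analysis of relevant nodes, and three cases suffice to show that it is preserved. We also show that the auxiliary theorem on which the earlier proof rests is false as stated, and we recover a corrected version.

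## 1 Introduction

Concurrent applications are often built from processes that exchange messages over channels. *Session types* [5] prescribe the protocol of each channel. *Information flow control (IFC)* type systems [11] assign secrecy levels in order to guarantee *noninterference*: what an observer sees does not depend on secrets.

The two disciplines were combined for tree-shaped networks by Derakhshan et al. [2] and Balzer et al. [1]. Van den Heuvel, Derakhshan, and Balzer [3] extended the combination to *cyclic* networks, which may deadlock. They defined *deadlock-sensitive noninterference (DSNI)* by a logical relation, and their main theorem states that typing implies DSNI.

Their proof, the only one we know of, computes the *relevant nodes* of a process. It assigns each node a quasi-running secrecy, collects its free communication names, and follows chains of channels starting at the interface. Communication changes these chains, so the proof has to reconstruct them in both runs, by a nested case analysis inside an induction.

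This paper avoids that computation. It suffices to know that the part in which two runs *differ* cannot send anything observable, and this can be read off the syntax of that part alone.

**Contributions.**

1. A proof of DSNI (Thm. 5.1) for the whole calculus of [3], every secrecy lattice, and all closing contexts. It assumes no result of [3].
2. A two-process generalization (Thm. 5.7), based on an invariant that we call *agreement* (Def. 5.5).
3. A counterexample to the fundamental theorem of [3], from which DSNI is derived there (Sec. 5.3), and a corrected version (Prop. A.1).

The printed definition of the logical relation needs three small adjustments, without which DSNI fails for incidental reasons. We state them in Sec. 4.2 and justify them in App. A.1.

**Outline.** Sec. 2 explains the argument. Secs. 3 and 4 recall the calculus and the logical relation, and Sec. 5 contains the proof. Sec. 6 discusses related work, and Sec. 7 concludes. Numbered references to [3] follow its arXiv version.

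## 2 Key Ideas

### 2.1 Secrets Can Remove Low Messages

Call a channel *low* if the observer may see it, and *high* otherwise. Typing forbids a low output after a high input. One might therefore erase all high communication and hope that the rest is the same in every run.

This fails, because typing allows a low *input* after a high input. Consider

$$(\nu xy)\big(x[\,] \parallel h();y();0\big) \parallel l[\,],$$

where only $h$ is high. If the context closes $h$, the input on $y$ becomes available and consumes the message $x[\,]$. Otherwise the message stays forever. So two runs can differ in their low inputs and in their pending low messages.

### 2.2 The Invariant in a Nutshell

Both differences are harmless. The extra inputs are never followed by a low output. The extra messages travel on channels whose receiving end belongs to such an input, or to erased code. We put these inputs, messages, and channels into one subprocess, which is then *mute*: it has no output beneath an input and no output on a free name. The erased runs have the form

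$$(\nu B)(S \parallel K_1) \qquad\text{and}\qquad (\nu B)(S \parallel K_2),$$

with a shared part $S$ and mute parts $K_1,K_2$.

A step of the first run preserves this form. A high step only adds inputs to $K_1$. If $S$ receives a low message, the message came from $S$, and the second run copies the step. If $K_1$ receives a low message from $S$, we move the message and its channel into the mute part *of both runs*, and the second run stands still.

All observable outputs come from $S$. Hence one run withholds an output, by deadlock or otherwise, exactly when the other does.

## 3 Linear Session Types for Information Flow Control

This section recalls the system of [3], which derives from [4].

### 3.1 Process Language: Syntax, Semantics, and Types

**Syntax.** Processes $P,Q$, *outputs* $M$, and *inputs* $N$ are given by

$$
\begin{aligned}
P,Q &::= 0 \;\mid\; P\parallel Q \;\mid\; (\nu xy)P \;\mid\; M \;\mid\; N\\
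M &::= x[\,] \;\mid\; x[b]\triangleleft j \;\mid\; x[a,b]\\
N &::= x();P \;\mid\; x(z)\triangleright\{i:P_i\}_{i\in I} \;\mid\; x(y,z);P
\end{aligned}
$$

Label sets $I$ are finite and nonempty. The name $x$ is the *subject* of the output or input. An output *carries* the names in its brackets, and an input binds the names in its parentheses. The restriction $(\nu xy)$ binds $x$ and $y$ and *joins* them into a channel. Within any one process, we keep bound names distinct from each other and from free names.

**Semantics.** Structural congruence $\equiv$ is the least congruence that includes renaming of bound names, makes $\parallel$ associative and commutative with unit $0$, and satisfies

$$(\nu xy)P\equiv(\nu yx)P,\qquad (\nu xy)(\nu zw)P\equiv(\nu zw)(\nu xy)P,$$

$$(\nu xy)(P\parallel Q)\equiv((\nu xy)P)\parallel Q\quad\text{if } x,y\notin \mathrm{fn}(Q).$$

The result $N\bullet M$ of delivering $M$ to $N$ is defined in three cases:

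$$
\begin{aligned}
(y();P)\bullet x[\,] &= P,\\
(y(z)\triangleright\{i:P_i\}_{i\in I})\bullet (x[b]\triangleleft j) &= P_j\{b/z\}\qquad(j\in I),\\
(y(z,w);P)\bullet x[a,b] &= P\{a/z,b/w\}.
\end{aligned}
$$

Reduction is generated by $(\nu xy)(M\parallel N)\to N\bullet M$, for $M$ with subject $x$ and $N$ with subject $y$. It is closed under $\equiv$, parallel composition, and restriction. Every step lowers the number of inputs, so reduction terminates.

Every process is congruent to a *normal form* $(\nu B)R$. Here $B$ is a set of restrictions and $R$ is a parallel composition of outputs and inputs, called *nodes*. Inspection of the axioms shows that the normal form is unique up to order, renaming of bound names, and $\equiv$ beneath inputs. A reduction step removes one restriction and two nodes $M,N$ whose subjects it joins, and adds $N\bullet M$. We write $\mathrm{aon}(P)$ for the set of free names of $P$ that are subjects of output nodes.

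**Types.** The *output types* are $1$, $\oplus\{i:A_i\}_{i\in I}$, and $A_1\otimes A_2$. The *input types* are $\bot$, $\&\{i:A_i\}_{i\in I}$, and $A_1\mathbin{⅋}A_2$. Duality $\overline A$ exchanges the corresponding connectives throughout $A$.

Fix a lattice $\Omega$ of secrecy levels, which we omit from judgments. A typing context $\Gamma$ gives distinct names a type and a level, written $x:A[c]$. The judgment $P@d::\Gamma$, where $d$ is the *running secrecy*, is defined as follows.

$$
\frac{}{0@d::\emptyset}\qquad
\frac{P@d_1::\Gamma\quad Q@d_2::\Delta\quad d\sqsubseteq d_1\sqcap d_2}{(P\parallel Q)@d::\Gamma,\Delta}\qquad
\frac{P@d::\Gamma,x:A[c],y:\overline A[c]}{(\nu xy)P@d::\Gamma}
$$

$$
\frac{d\sqsubseteq c}{x[\,]@d::x:1[c]}\qquad
\frac{P@(d\sqcup c)::\Gamma}{(x();P)@d::\Gamma,x:\bot[c]}
$$

$$
\frac{d\sqsubseteq c\qquad j\in I}{(x[b]\triangleleft j)@d::x:\oplus\{i:A_i\}_{i\in I}[c],\,b:\overline{A_j}[c]}\qquad
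\frac{\forall i\in I.\ P_i@(d\sqcup c)::\Gamma,z:A_i[c]}{(x(z)\triangleright\{i:P_i\}_{i\in I})@d::\Gamma,x:\&\{i:A_i\}_{i\in I}[c]}
$$

$$
\frac{d\sqsubseteq c}{x[a,b]@d::x:(A_1\otimes A_2)[c],\,a:\overline{A_1}[c],\,b:\overline{A_2}[c]}\qquad
\frac{P@(d\sqcup c)::\Gamma,y:A_1[c],z:A_2[c]}{(x(y,z);P)@d::\Gamma,x:(A_1\mathbin{⅋}A_2)[c]}
$$

### 3.2 Type Preservation

The following facts are standard. We include their proof for completeness.

**Lemma 3.1.** Suppose $P@d::\Gamma$.

1. *(Linearity)* $\mathrm{fn}(P)=\mathrm{dom}\,\Gamma$. In a normal form of $P$, no name is free in two nodes, and the subject of a node has no other free occurrence in that node.
2. *(Preservation)* If $P\equiv P'$ or $P\to P'$, then $P'@d::\Gamma$.

*Proof.* Induction on the derivation gives (1). It also shows that typing is stable under injective renaming and under lowering $d$. We may therefore use the same running secrecy throughout each application of the parallel rule. Every axiom of $\equiv$ then renames, reorders applications of the parallel and restriction rules, or adds or removes $0$.

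In a typed redex $(\nu xy)(M\parallel N)$, duality gives the names carried by $M$ exactly the types and level that the selected continuation of $N$ expects. Renaming its bound names and lowering its running secrecy to $d$ types $N\bullet M$. The closure rules follow by induction. ∎

By linearity, whenever a typed process has nodes $M,N$ with joined subjects and $N\bullet M$ is defined, it can take the corresponding step.

## 4 Logical Relation

Fix an observer level $\xi\in\Omega$. A level $c$ is *observable* if $c\sqsubseteq\xi$. We write $\Delta{\downarrow}\xi$ for the entries of $\Delta$ with observable level.

### 4.1 Preliminary Definitions

*Evaluation contexts* are given by $E::=[\cdot]\mid E\parallel P\mid(\nu xy)E$. When rearranging or typing a context, we treat the hole as a node with the free names and typing of the process that fills it. Lem. 3.1 and its proof apply unchanged.

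**Definition 4.1 (Networks).** We write $(E,P)\in\mathrm{Net}(\Gamma)$ if some derivation of $E[P]@d::\emptyset$ types $P$ by a context $\Delta$ with $\Delta{\downarrow}\xi=\Gamma$. A name $x\in\mathrm{dom}\,\Gamma$ is *active* in $(E,P)$ if $x\in\mathrm{aon}(P)$, or if $E$ joins $x$ to the subject of one of its own output nodes.

**Definition 4.2 (Unobservable Reduction).** We write $E,P\rightsquigarrow_\Gamma E',P'$ if both pairs are in $\mathrm{Net}(\Gamma)$, $E[P]\to E'[P']$, and one of the following holds.

- **(U1)** $E\to E'$ and $P'=P$.
- **(U2)** $P\to P'$ and $E'=E$.
- **(U3)** The step consumes at least one node of $P$, on a channel bound in $E$ with neither end in $\mathrm{dom}\,\Gamma$. The continuation of the input takes the input's place. Everything else stays on its side, except that restrictions of names carried by the output may be extruded from $P$ into $E$.

A network is *stuck* if it has no such step.

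By Lem. 3.1, every reduction of the process in a network is a step of kind (U2).

### 4.2 The Relation

An output $M$ *fits* a type $A$ in three cases:

- $M=x[\,]$, and $A$ is $1$ or $\bot$.
- $M=x[b]\triangleleft j$, and $A$ is $\oplus\{i:A_i\}_{i\in I}$ or $\&\{i:A_i\}_{i\in I}$ with $j\in I$. We put $A/b:=A_j$.
- $M=x[a,b]$, and $A$ is $A_1\otimes A_2$ or $A_1\mathbin{⅋}A_2$. We put $A/a:=A_1$ and $A/b:=A_2$.

A *scope* of $M$ is a set of restrictions, each of which binds a name carried by $M$.

**Definition 4.3 (Term and Value Interpretations).** We have $(E_1,P_1;E_2,P_2)\in\mathcal E(\Gamma)$ if both networks are in $\mathrm{Net}(\Gamma)$ and, whenever $E_1,P_1\rightsquigarrow_\Gamma^*E_1',P_1'$ with the result stuck, there is a run $E_2,P_2\rightsquigarrow_\Gamma^*E_2',P_2'$ with the result stuck such that:

- **(T1)** $\mathrm{aon}(P_1')\cap\mathrm{dom}\,\Gamma=\mathrm{aon}(P_2')\cap\mathrm{dom}\,\Gamma$;
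- **(T2)** $(E_1',P_1';E_2',P_2')\in\mathcal V_x(\Gamma)$ for every $x\in\mathrm{dom}\,\Gamma$ that is active in either resulting network.

For $x:A[c]\in\Gamma$ and two networks in $\mathrm{Net}(\Gamma)$, we have $(E_1,P_1;E_2,P_2)\in\mathcal V_x(\Gamma)$ under the following conditions.

- **(Output type $A$.)** There are an output $M$ on $x$ that fits $A$, a scope $B'$ of $M$, and processes $Q_1,Q_2$ such that $P_i\equiv(\nu B')(M\parallel Q_i)$ for $i=1,2$, and
$$\big(E_1[(\nu B')(M\parallel[\cdot])],\,Q_1;\ E_2[(\nu B')(M\parallel[\cdot])],\,Q_2\big)\in\mathcal E(\Gamma').$$
Here $\Gamma'$ is $\Gamma$ without the names of $M$, extended with $b':(A/b)[c]$ whenever $B'$ joins a carried name $b$ to a name $b'$ that is not carried.

- **(Input type $A$.)** Whenever $E_i\equiv(\nu B')(\nu yx)(M\parallel F_i)$ for $i=1,2$, where $M$ is an output on $y$ that fits $A$ and $B'$ is a scope of $M$, we have
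$$\big((\nu B')F_1,\,(\nu yx)(M\parallel P_1);\ (\nu B')F_2,\,(\nu yx)(M\parallel P_2)\big)\in\mathcal E(\Gamma').$$
Here $\Gamma'$ is $\Gamma$ without $x$, extended with $b:(A/b)[c]$ for each carried name $b$.

The *size* of $\Gamma$ is the number of connectives in its types, counting $1$ and $\bot$. In both clauses $\Gamma'$ is smaller than $\Gamma$, so the definition is well founded. Condition (T1) expresses sensitivity to deadlock.

**Definition 4.4 (Equivalence up to Observable Messages).** We write $(P_1@d_1::\Delta_1)\equiv_\xi(P_2@d_2::\Delta_2)$ if $\Delta_1{\downarrow}\xi=\Delta_2{\downarrow}\xi=:\Gamma$ and the following holds. For all $E_1,E_2$ such that $E_i[P_i]@d_i::\emptyset$ with $P_i$ typed by $\Delta_i$, both $(E_1,P_1;E_2,P_2)$ and $(E_2,P_2;E_1,P_1)$ are in $\mathcal E(\Gamma)$.

**Comparison with the printed definition.** Expanding Def. 4.3 by the form of $M$, and by which carried names are bound, gives the clauses of [3, Figs. 4–6] up to the choice of bound names. Our presentation makes three adjustments.

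- **(R1)** An unobservable step may not split the network afresh into a process and a context. The three kinds of step in Def. 4.2 are those described in the prose of [3] and used in its proof (Lem. 5.9 there). Its formal definition omits the restriction.
- **(R2)** The derivation for $E[P]$ types $P$ by the stated interface. The proof in [3] assumes this tacitly.
- **(R3)** A send may carry both ends of one channel, a case missing from the printed clauses. We also correct misprints in the clause for $\otimes$, notably $a_1=b_1\wedge a_2=b_2$ for $a_1=a_2\wedge b_1=b_2$.

## 5 Deadlock-Sensitive Noninterference (DSNI)

We can now state the main theorem of [3].

**Theorem 5.1 (DSNI).** For every lattice $\Omega$, level $\xi\in\Omega$, and process $P@d::\Delta$,

$$(P@d::\Delta)\equiv_\xi(P@d::\Delta).$$

We define the invariant in Sec. 5.1. In Sec. 5.2 we show that it implies the logical relation and deduce the theorem.

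### 5.1 Agreement

We first extract everything that the proof needs from secrecy levels.

**Definition 5.2 (Coloring).** A *coloring* of $P$ marks each free and bound name as *low* or *high*. Outputs and inputs take the color of their subject. We require:

- **(C1)** joined names have the same color;
- **(C2)** names carried by an output, or bound by an input, have the color of its subject;
- **(C3)** no low output lies beneath a high input.

It is a *$\Gamma$-coloring* if the low free names are exactly $\mathrm{dom}\,\Gamma$.

**Lemma 5.3 (Confinement).** If $P@d::\Delta$, then marking as low exactly the names of observable level gives a $(\Delta{\downarrow}\xi)$-coloring.

*Proof.* (C1) and (C2) can be read off the rules. Running secrecy never decreases from a conclusion to a premise. So an output of level $c$ beneath an input of level $c'$ is typed at some $d'\sqsupseteq c'$, and its rule requires $d'\sqsubseteq c$. If $c\sqsubseteq\xi$, then $c'\sqsubseteq\xi$, which is (C3). ∎

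Colorings carry over along $\equiv$, with renamed names keeping their color.

**Definition 5.4 (Erasure).** The *erasure* $\lfloor P\rfloor$ of a colored process is obtained by replacing every high output and every high input, with its continuations, by $0$, and dropping every high restriction. This is done at all depths.

By (C1) and (C2), only low names remain in $\lfloor P\rfloor$. Erasure commutes with color-preserving substitution. It maps each axiom of $\equiv$ to an instance of $\equiv$, so $P\equiv Q$ implies $\lfloor P\rfloor\equiv\lfloor Q\rfloor$. A normal form of $\lfloor P\rfloor$ consists of the low restrictions and the erased low nodes of a normal form of $P$.

**Definition 5.5 (Agreement).** A process $K$ is *mute* if $\mathrm{aon}(K)=\emptyset$ and no output of $K$ lies beneath an input. Processes $P_1,P_2$ *agree*, written $P_1\sim_\Gamma P_2$, if they have $\Gamma$-colorings such that

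$$\lfloor P_i\rfloor\equiv(\nu B)(S\parallel K_i)\qquad(i=1,2)\tag{$*$}$$

for some $B$, some $S$, and some mute $K_1,K_2$.

Agreement is symmetric. When using $(*)$, we move the outer restrictions of $S$ into $B$, so that $S$ is a composition of nodes. We also write $K_i$ in normal form $(\nu B_i)R_i$, with $B_i$ fresh for $S$. After renaming bound names of $P_i$, its low restrictions are then $B\cup B_i$, and its erased low nodes are those of $S\parallel R_i$. Since $K_i$ is mute:

$$\text{every output node of } R_i \text{ has its subject bound by } B_i.\tag{$**$}$$

### 5.2 The Fundamental Theorem

**Lemma 5.6 (Catch Up).** Let $(E_1,P_1),(E_2,P_2)\in\mathrm{Net}(\Gamma)$ and $P_1\sim_\Gamma P_2$. If $E_1,P_1\rightsquigarrow_\Gamma E_1',P_1'$, then $P_1'\sim_\Gamma P_2'$ for some $P_2'$ with $P_2'=P_2$ or $P_2\to P_2'$.

*Proof.* Case (U1) is trivial. Otherwise, let the step consume an output $M$ on $x$ and an input $N$ on $y$.

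Under (U3), each of $M,N$ that lies in $P_1$ has a free subject outside $\mathrm{dom}\,\Gamma$, so it is high. Names received from the context are new to $P_1$ by linearity, and we color them high. Under both (U2) and (U3), conditions (C1) and (C2) then show that the step substitutes names for names of the same color, and that only high names become or cease to be free. So $P_1'$ inherits a $\Gamma$-coloring.

If the channel is low, the step is of kind (U2) and erases to a step $\lfloor P_1\rfloor\to\lfloor P_1'\rfloor$. We then write $M,N$ also for the erased nodes. With $(*)$ as above, there are three cases.

- **(The channel is high.)** The consumed nodes, and any restrictions removed or extruded, are absent from $\lfloor P_1\rfloor$. If $N$ lies in $P_1$, the erasure gains the component $Z=\lfloor N\bullet M\rfloor$, which has no outputs by (C3). Otherwise let $Z=0$. Replace $K_1$ by the mute process $(\nu B_1)(R_1\parallel Z)$, and take $P_2'=P_2$.

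- **(The channel is low and $N$ lies in $S$.)** Since $y$ is free in $S$, the restriction $(\nu xy)$ is in $B$. By $(**)$, $M$ also lies in $S$, say $S\equiv M\parallel N\parallel S_0$. This restriction and these nodes come from a restriction and nodes of $P_2$ as well, so $P_2$ has a corresponding step $P_2\to P_2'$. For both $i$,
$$\lfloor P_i'\rfloor\equiv(\nu B\setminus xy)\big((N\bullet M\parallel S_0)\parallel K_i\big).$$

- **(The channel is low and $N$ lies in $R_1$.)** Suppose first that $S\equiv M\parallel S_0$. Then $(\nu xy)$ is in $B$. By linearity of $P_1$, neither $x$ nor $y$ is free in $S_0$. So for both $i$,
$$\lfloor P_i\rfloor\equiv(\nu B\setminus xy)\big(S_0\parallel(\nu xy)(M\parallel K_i)\big),$$
and $(\nu xy)(M\parallel K_i)$ is mute. Using this instance of $(*)$ instead, we may assume that $M$ lies in $R_1$.

  By $(**)$, the step is then a reduction $K_1\to K_1'$. Since $N$ contains no outputs, the outputs of $K_1'$ are the remaining output nodes of $K_1$, and their subjects are still bound. So $K_1'$ is mute, and we take $P_2'=P_2$. ∎

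**Theorem 5.7 (Fundamental Theorem).** If $(E_1,P_1),(E_2,P_2)\in\mathrm{Net}(\Gamma)$ and $P_1\sim_\Gamma P_2$, then $(E_1,P_1;E_2,P_2)\in\mathcal E(\Gamma)$.

*Proof.* We use induction on the size of $\Gamma$. Let the first network run to a stuck network $(E_1',P_1')$. By Lem. 5.6, the second network can follow each step while maintaining agreement.

Now continue the second network until it is stuck, at $(E_2',P_2')$. Apply Lem. 5.6 to each of these further steps, with the sides exchanged. The process $P_1'$ has no reduction, so it remains unchanged each time. Hence $P_1'\sim_\Gamma P_2'$.

It remains to check (T1) and (T2) for the two stuck networks. We drop the primes and fix an instance of $(*)$.

**(T1).** For both $i$, by $(**)$,

$$\mathrm{aon}(P_i)\cap\mathrm{dom}\,\Gamma=\mathrm{aon}(\lfloor P_i\rfloor)=\mathrm{aon}((\nu B)S).$$

**(T2).** Let $x:A[c]\in\Gamma$ be active in one of the networks.

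- **(Output type $A$.)** The name joined to $x$ has an input type, so it is not the subject of an output. Hence $x\in\mathrm{aon}(P_i)$ for some $i$, and $S\equiv M\parallel S_0$ for an output $M$ on $x$. This $M$ is a node of both processes, and it fits $A$ by typing.

  Let $B'\subseteq B$ consist of the restrictions that bind names carried by $M$. Removing $M$ and $B'$ from the normal forms gives $P_i\equiv(\nu B')(M\parallel Q_i)$, with
$$\lfloor Q_i\rfloor\equiv(\nu B\setminus B')(S_0\parallel K_i).$$
  By Lem. 3.1 and inversion, each carried name $b$ has type $\overline{A/b}$ and level $c$. A name joined to it by $B'$ therefore has type $A/b$ and level $c$. So the two new networks of Def. 4.3 are in $\mathrm{Net}(\Gamma')$. Since $M$ and $B'$ are low, the $Q_i$ inherit $\Gamma'$-colorings. Thus $Q_1\sim_{\Gamma'}Q_2$, and the induction hypothesis applies.

- **(Input type $A$.)** Suppose $E_i\equiv(\nu B')(\nu yx)(M\parallel F_i)$ as in Def. 4.3, and put $Q_i=(\nu yx)(M\parallel P_i)$. By linearity, the names of $M$ are not free in $P_i$, and $((\nu B')F_i)[Q_i]\equiv E_i[P_i]$.

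  By Lem. 3.1 and inversion, $y$ has type $\overline A$ and each carried $b$ has type $A/b$, all at level $c$. So the new networks are in $\mathrm{Net}(\Gamma')$. Coloring the names of $M$ low gives $\Gamma'$-colorings with
$$\lfloor Q_i\rfloor\equiv(\nu yx)(\nu B)\big((M\parallel S)\parallel K_i\big).$$
  Thus $Q_1\sim_{\Gamma'}Q_2$, and the induction hypothesis applies. ∎

*Proof of Thm. 5.1.* Let $\Gamma=\Delta{\downarrow}\xi$, and color $P$ by Lem. 5.3. Taking $B=\emptyset$, $S=\lfloor P\rfloor$, and $K_1=K_2=0$ shows $P\sim_\Gamma P$. For any $E_1,E_2$ as in Def. 4.4, apply Thm. 5.7 in both orders. ∎

### 5.3 Relevant Nodes Revisited

The fundamental theorem of [3] (Thm. 5.7 there) claims that typed processes with equal observable interfaces and congruent *relevant forms* are related by $\equiv_\xi$. The search for relevant nodes starts from nodes in which an observable free name occurs *as a subject*. It therefore misses interface names that are in transit.

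**Example 5.8.** Give all names level $\xi$, and define

$$
\begin{aligned}
D_w&=(\nu pq)\big(p();(q[\,]\parallel w[\,])\big),\\
P_1&=(\nu uv)\big(u[z]\triangleleft j\parallel v(w)\triangleright\{j:w[\,]\}\big),\\
P_2&=(\nu uv)\big(u[z]\triangleleft j\parallel v(w)\triangleright\{j:D_w\}\big).
\end{aligned}
$$

Both $P_i$ are typed by $z:1[\xi]$. Since $z$ is never a subject, both relevant forms are empty.

In the context $(\nu zz')([\cdot]\parallel z'();0)$, the first process stops at $z[\,]$ and the second at the deadlocked $D_z$. This violates (T1). The example thus refutes the fundamental theorem of [3], and the step $P_1\to z[\,]$ refutes its catch-up lemma. Neither failure depends on (R1)–(R3).

Thm. 5.1 is unaffected, since it compares a process with itself. If the search follows all free names, the claim of [3] becomes true and follows from our Thm. 5.7 (App. A.2).

## 6 Related Work

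**Logical relations for session types.** The calculus, the relation, and the statement of DSNI are due to Van den Heuvel, Derakhshan, and Balzer [3], who build on [1, 2] and credit the idea of relevant nodes to [2]. We keep the outer plan of their proof, a catch-up lemma followed by induction on the interface. Our contribution is the invariant. It needs no quasi-running secrecy, free communication names, relevant nodes, or relevant binders. Because its shared part is arbitrary, adding or removing an observable message requires no reachability argument.

**Erasure.** Erasure is an established route to noninterference. The closest precedent is Kobayashi's analysis for the $\pi$-calculus [7], which compares a process with a version whose secret communication has been erased. Term erasure is also standard for functional IFC libraries [8, 10]. Here the erased runs need not coincide (Sec. 2.1), and mute processes account for the difference.

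**IFC type systems for process calculi.** Describing two runs by a shared part and differing secret parts is the idea behind Pottier's syntactic proof [9]. Agreement has that shape, with differing parts that may also absorb low messages. The use of linearity to keep secret-dependent races unobservable appears in Honda, Vasconcelos, and Yoshida [6]. Lem. 5.3 is an instance of the classical confinement argument [11].

## 7 Conclusions

DSNI for cyclic process networks follows from linearity, type preservation, and the absence of low outputs beneath high inputs. These facts keep two erased runs equal up to mute subprocesses, and the argument never inspects the shape of the network.

We use the absence of recursion twice: to run the second network until it is stuck, and for the induction on the interface. An extension to recursive processes would have to replace both steps.

## A Appendix

Nothing in this appendix is used in the proof of Thm. 5.1.

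### A.1 Why the Adjustments Are Needed

Dropping any one of (R1)–(R3) makes DSNI false. In the following examples all levels are $\xi$.

**(R1).** Take the process $D_z$ of Example 5.8 and $E=(\nu zz')([\cdot]\parallel z'();0)$. The network $(E,D_z)$ is stuck and has no active output. Compare it with $(E\parallel T\parallel U,\ D_z)$, where

$$T=(\nu uv)(u[\,]\parallel v();0),\qquad U=(\nu uv)\big(u[\,]\parallel(\nu pq)(p();v();q[\,])\big).$$

Suppose a step could split its result afresh. This network could then reduce $T$, rename $u$ to $z$ in $U$, and present $z[\,]$ as the process and everything else as the context. The result is stuck and violates (T1).

**(R2).** Type $P=z[x]\triangleleft j$ by $z:\oplus\{j:\bot\}[\xi],\ x:1[\xi]$, and take

$$E=(\nu zz')(\nu xy)\big([\cdot]\parallel y[\,]\parallel z'(w)\triangleright\{j:w();0\}\big).$$

Then $E[P]$ is typable, but only by giving $x$ type $\bot$. If this network were admitted, it would be stuck with $x$ active. The clause for $1$ would demand a node $x[\,]$ in $P$, which has none.

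**(R3).** The process $(\nu ab)\,x[a,b]$ is typed by $x:(1\otimes\bot)[\xi]$. When both carried names are bound, the printed clause demands two restrictions. This process has one, and $\equiv$ preserves their number.

### A.2 A Corrected Theorem for Relevant Nodes

Consider a typed normal form with observable interface $\Gamma$. Call a node *quiet* if the join of its running secrecy and the level of its subject is unobservable. This join is the quasi-running secrecy of [3].

The *relevant* nodes form the least set with the following property. A node that is not quiet is relevant if it has a free name that is in $\mathrm{dom}\,\Gamma$, or that is joined by an observable restriction to a free name of a relevant node. The *relevant form* is the composition of the relevant nodes, under the observable restrictions that have both ends in relevant nodes. This follows [3, Def. 5.5], with all free names in place of free communication names.

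**Proposition A.1.** Let $P_i@d_i::\Delta_i$ be normal forms with $\Delta_1{\downarrow}\xi=\Delta_2{\downarrow}\xi=\Gamma$. Suppose their relevant forms are structurally congruent, with corresponding names at equal levels. Then $P_1\sim_\Gamma P_2$, and hence $(P_1@d_1::\Delta_1)\equiv_\xi(P_2@d_2::\Delta_2)$.

*Proof.* Color each $P_i$ by Lem. 5.3. The argument of that lemma shows that quiet nodes contain no low outputs. Call a node *remote* if it is neither quiet nor relevant. No low free name of a remote node is in $\mathrm{dom}\,\Gamma$ or joined to a name of a relevant node.

Recolor as high all names in remote nodes, and all names joined to them. Inside quiet nodes, working from the outside inwards, also recolor the names bound by inputs whose subject has been recolored. This preserves (C1) and (C2), and changes neither the relevant nodes nor the color of any name in $\mathrm{dom}\,\Gamma$. Low outputs now occur only in relevant nodes, so (C3) holds too.

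Each low free name of the common relevant form is either in $\mathrm{dom}\,\Gamma$ or joined, in both processes, to a name of a quiet node. Rename these partners alike in both processes, and let $B$ collect their restrictions. Let $S$ be the erasure of the relevant form. Let $K_i$ consist of the erased quiet nodes of $P_i$, under the low restrictions that have both ends in quiet nodes.

Then $(*)$ holds, and $K_i$ is mute because it has no outputs. So $P_1\sim_\Gamma P_2$, and Thm. 5.7 gives the equivalence. ∎
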